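\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\mcw}{\mathcal{W}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\spm}{\operatorname{sp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Gaps in the spectra of Cayley graphs of torsion-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a finitely generated torsion-free group whose Cayley graphs have arbitrarily many gaps in the spectrum of the discrete Laplacian. This answers the question of whether a torsion-free group can have a gap in its spectrum. The result is obtained by combining the recent counterexample to the Kadison--Kaplansky conjecture with a general construction that turns a projection in the reduced $C^*$-algebra of a group $G$ into gaps for simple random walks on $(G\wr\bbZ)*\bbZ$.

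After rescaling, the negative part of the spectrum of these walks can be made arbitrarily close to any prescribed compact subset of $[-1,0]$ containing $0$, and we compute the spectral measure of the resulting bands exactly. The main difficulty is to remove signs and weights without the help of finite subgroups. We overcome it by using Chebyshev polynomials to approximate tensor powers of a projection by elements of the group algebra with very evenly spread coefficients.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Gamma$ be a group with a finite generating set $S=S^{-1}$ that does not contain the identity. The simple random walk on the Cayley graph of $(\Gamma,S)$ has the Markov operator
\[
M=\frac1{|S|}A_S,\qquad\qquad A_S=\sum_{s\in S}s,
\]
which acts on $\ell^2(\Gamma)$ by convolution. The set $\spm(M)$ is called the spectrum of the Cayley graph, and it differs from the spectrum of the Laplacian $I-M$ only by a reflection. A \emph{gap} is a bounded component of $\bbR\setminus\spm(M)$. We write $\nu$ for the spectral measure of $M$ associated with the delta function at the identity. Throughout this paper $S$ is a set, so Cayley graphs have no weights, loops or multiple edges.

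The first computations of such spectra are due to Kesten \cite{Kesten}, who found an interval for the free group. Gaps do occur for other infinite groups. The spectrum of the first Grigorchuk group is a union of two intervals \cite{DG}, and de la Harpe \cite{dlH} gave examples with an arbitrarily large number of bands. Grigorchuk and Simanek \cite{GS} found the first examples with infinitely many gaps, on the lamplighter group $\bbZ/2\bbZ\wr\bbZ$.

All of these groups with gaps have torsion, and it has been an open problem whether this is necessary. It is stated in \cite[Problem 4]{GSam}, next to the problem of Cantor spectrum:
\begin{center}
\emph{Can a torsion-free group have a gap in its spectrum?}
\end{center}
A gap produces a projection different from $0$ and $1$ in the reduced $C^*$-algebra $C_r^*(\Gamma)$, and the Kadison--Kaplansky conjecture predicted that no such projection exists when $\Gamma$ is torsion-free. For this reason there are no gaps for torsion-free amenable groups \cite{HK} or torsion-free hyperbolic groups \cite{MY}. See \cite{HRV,Sunada} for early work on this connection.

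The Kadison--Kaplansky conjecture was recently disproved in a preprint of OpenAI \cite{OAI}. A projection gives an element of the group algebra with disconnected spectrum, but the coefficients of that element may have arbitrary sizes and signs, while those of $A_S$ are $0$ or $1$. The usual way to remove weights and signs is to take a product with a finite group, and that is precisely what we are not allowed to do. The purpose of this paper is to overcome this obstacle and prove the following result.

\begin{theorem}\label{t1}
There is a finitely generated torsion-free group $\Gamma$ such that for every $n\in\bbN$, the spectrum of some Cayley graph of $\Gamma$ has at least $n$ gaps.
\end{theorem}

We deduce Theorem \ref{t1} from a more precise statement, which holds for any group with a nontrivial projection. Let $\tau$ be the canonical trace on $C_r^*(G)$ and let $d_H$ be the Hausdorff distance between compact subsets of $\bbR$.

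\begin{theorem}\label{t2}
Let $G$ be a finitely generated group, suppose that $C_r^*(G)$ contains a projection $p$ with $0<\tau(p)\leq1/2$, and put
\[
\Gamma=(G\wr\bbZ)*\bbZ.
\]
For every nonempty compact set $K\subset[-1,0]$ and every $\eps>0$, there are a finite symmetric generating set $S\subset\Gamma\setminus\{1\}$ and numbers $c>0$ and $L\geq1$ such that
\[
d_H\big(c\cdot\spm(M),\ K\cup[0,L]\big)<\eps.
\]
\end{theorem}

Thus, up to scale and at any finite resolution, the negative part of the spectrum can be prescribed at will. We can also find the exact mass of each band.

\begin{theorem}\label{t3}
In Theorem \ref{t2}, suppose that $K\subset[-1,0)$ is finite and that distinct points of $K\cup\{0\}$ are at distance at least $3\eps$. Then $S$, $c$ and $L$ can be chosen so that in addition, for some $k\in\bbN$,
\[
\nu\left(\left[\frac{\lambda-\eps}{c},\frac{\lambda+\eps}{c}\right]\right)=2\,\tau(p)^k\qquad\text{for every }\lambda\in K.
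\]
\end{theorem}

The proofs of Theorems \ref{t2} and \ref{t3} are given in full and do not depend on \cite{OAI}. Theorem \ref{t1} uses the main statement of that preprint, which we quote in Section \ref{kk} and do not reprove. It uses nothing about the structure of the group or the projection constructed there.

Our argument is organized around the quantity $\|x\|_1\|x\|_\infty$, where the norms are those of the sequence of coefficients of an element $x$ of the group algebra. Informally, we call $x$ \emph{flat} if its operator norm is of order one and this product is small. The average over a large finite subgroup is the basic example. In Section \ref{weights} we show that the spectrum of a flat matrix with nonnegative coefficients is close to the rescaled spectrum of a Cayley graph. The key point, proved in Section \ref{flat}, is that flat elements exist in the absence of finite subgroups: high tensor powers of any projection of trace at most $1/2$ can be approximated by them. For this we borrow from complexity theory the fact that the conjunction of $k$ bits can be approximated by a polynomial of degree about $\sqrt k$ \cite{NS}. Flatness also allows us to remove signs, which is done in Section \ref{comp}.

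We do not obtain infinitely many gaps for a single generating set, and we do not settle the problem of Cantor spectrum. These and other questions are discussed in the final section.

\section{Preliminaries}\label{prelim}

In this section we fix our notation for convolution operators and collect the properties of two classical families of polynomials.

\subsection{Convolution Operators and Their Spectral Measures}\label{conv}

An element $x=\sum_gx(g)g$ of $\bbC[G]$ acts on $\ell^2(G)$ by left convolution. We denote its operator norm by $\|x\|$ and its spectrum by $\spm(x)$. The norm closure of $\bbC[G]$ is $C_r^*(G)$, and $\tau(x)=x(1)$ extends to a faithful trace on it. Norms, spectra and traces do not change when $G$ is replaced by a larger group.

We write $\|x\|_1$, $\|x\|_2$ and $\|x\|_\infty$ for the $\ell^1$, $\ell^2$ and $\ell^\infty$ norms of the coefficients. Then $\|x\|_2^2=\tau(x^*x)$ and
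\begin{gather*}
\|x\|_\infty\leq\|x\|_2\leq\|x\|\leq\|x\|_1,\\
\|xy\|_1\leq\|x\|_1\|y\|_1,\qquad \|xy\|_2\leq\|x\|\|y\|_2,\qquad\|xy\|_\infty\leq\|x\|_2\|y\|_2.
\end{gather*}
For a matrix $X\in M_n(\bbC[G])$, the same symbols denote the operator norm on $\bbC^n\otimes\ell^2(G)$ and the norms of the family of all coefficients $X_{ij}(g)$. In particular, $\|X\|_2^2\leq\|X\|_1\|X\|_\infty$.

If $X$ is self-adjoint and $E<0$, define
\[
\Sigma(X)=\spm(X)\cup\{0\},\qquad\qquad N_X(E)=\sum_{i=1}^n\tau\big(\chi_{(-\infty,E]}(X)_{ii}\big).
\]
Neither of these changes if we add a zero block to $X$ or conjugate it by a unitary scalar matrix. Suppose $X_t$ is a norm continuous path of self-adjoint matrices and $E\notin\spm(X_t)$ for all $t$. Then the projections $\chi_{(-\infty,E]}(X_t)$ form a norm continuous path in $M_n(C_r^*(G))$, and so $N_{X_t}(E)$ is constant.

Given self-adjoint matrices $X$ and $Y$, possibly of different sizes and over different groups, we write $X\approx_\eps Y$ if
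\begin{itemize}
\item $d_H(\Sigma(X),\Sigma(Y))\leq\eps$, and
\item $N_X(E)=N_Y(E)$ for all $E<0$ with $\dist(E,\Sigma(X))>\eps$.
\end{itemize}
It is immediate that $X\approx_\eps Y$ and $Y\approx_{\eps'}Z$ imply $X\approx_{\eps+\eps'}Z$, and that $X\approx_\eps Y$ implies $cX\approx_{c\eps}cY$ for $c>0$. By considering the line segment from $X$ to $Y$, we see that $\|X-Y\|\leq\eps$ implies $X\approx_\eps Y$.

\subsection{Chebyshev Polynomials and Majority Polynomials}\label{poly}

The Chebyshev polynomials of the first kind are defined by $T_0=1$, $T_1(x)=x$ and $T_{r+1}(x)=2xT_r(x)-T_{r-1}(x)$. They are bounded by $1$ in absolute value on $[-1,1]$. On $[1,\infty)$ they are nondecreasing and satisfy
\begin{equation}\label{tgrow}
T_r(x)\geq\tfrac12\left(x+\sqrt{x^2-1}\right)^r.
\end{equation}
The recurrence relation and induction show that
\begin{equation}\label{tnorm}
\|T_r(x)\|_1\leq(1+2\|x\|_1)^r,\qquad\qquad x\in\bbC[G].
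\end{equation}
We will also need Markov's inequality: if a polynomial of degree $r$ is bounded by $1$ in absolute value on $[-1,1]$, then its derivative is bounded by $r^2$ there.

For $D\in\bbN$, the majority polynomial is
\[
h_D(x)=\sum_{j=D}^{2D-1}\binom{2D-1}{j}x^j(1-x)^{2D-1-j}.
\]
When $0\leq x\leq1$, this is the probability of at least $D$ successes in $2D-1$ independent trials with success probability $x$, and $1-h_D(x)$ is the probability of at least $D$ failures. Since $\binom{2D-1}{D}\leq4^D$, a union bound gives
\begin{equation}\label{hbound}
0\leq h_D(x)\leq(4x)^D,\qquad0\leq1-h_D(x)\leq(4(1-x))^D,\qquad x\in[0,1].
\end{equation}
The binomial theorem gives
\begin{equation}\label{hnorm}
\|h_D(x)\|_1\leq(1+2\|x\|_1)^{2D},\qquad\qquad x\in\bbC[G].
\end{equation}

\section{Flat approximations of projections}\label{flat}

Suppose $y\in\bbC[G]$ is close to a projection $p$. The obvious approximation to the projection $p^{\otimes k}\in C_r^*(G^k)$ is $y^{\otimes k}$. It is of no use to us, because its error grows with $k$ and the quantity $(\|y\|_1\|y\|_\infty)^k$ may be enormous. The next result shows that one can do far better.

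\begin{proposition}\label{flatprop}
Let $p\in C_r^*(G)$ be a projection with $0<\tau(p)\leq1/2$. There is a constant $C$ such that for all large $k$ there are a self-adjoint element $F_k\in\bbC[G^k]$ and a projection $P_k\in C_r^*(G^k)$ of trace $\tau(p)^k$ satisfying
\[
\|F_k\|_1\leq\exp\left(Ck^{2/3}\right),\qquad\qquad\|F_k\|_2\leq\exp\left(-\tfrac18k^{2/3}\log k\right),
\]
and $\|F_k-P_k\|\to0$ as $k\to\infty$.
\end{proposition}

The element $F_k$ will be a product of two factors. The first is a good approximation to $P_k$ of low degree. It is the Chebyshev approximation of Nisan and Szegedy \cite{NS}, made tolerant of errors in its inputs by majority polynomials, as in \cite{BNRW}. The second factor is close to $1$ on the range of $P_k$ and has a tiny $\ell^2$ norm.

\begin{proof}
Put $\delta=1/100$, and choose a self-adjoint $y\in\bbC[G]$ within $\delta/8$ of $\delta/4+(1-\delta)p$ in operator norm. Then
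\[
\spm(y)\subset[0,\delta]\cup[1-\delta,1],\qquad\qquad0\leq\beta:=\tau(y)\leq1/2.
\]
The projection $p'=\chi_{[1-\delta,1]}(y)$ is within $2\delta$ of $p$, so $\tau(p')=\tau(p)$. Let $y_j$ and $p_j'$ be the copies of $y$ and $p'$ in the $j^{th}$ factor of $G^k$, and set $P_k=p_1'\cdots p_k'$. This is a projection of trace $\tau(p)^k$.

All elements below belong to the commutative $C^*$-algebra generated by $1,y_1,\ldots,y_k$, and we regard them as functions on its spectrum. The function $P_k$ equals $1$ where all the $y_j$ lie in $[1-\delta,1]$, and it equals $0$ where at least one of them lies in $[0,\delta]$. We assume that $k$ is large, and $C$ denotes constants that depend only on $y$.

\smallskip
\noindent\textit{The first factor.} Let $d=\lceil\log k\rceil$ and
\[
Z=\frac1k\sum_{j=1}^kh_d(y_j).
\]
Since $(4\delta)^d=25^{-d}\leq k^{-3}$, the bounds \eqref{hbound} show that $Z\in[1-k^{-3},1]$ where $P_k=1$, and that $Z\in[0,\alpha]$ where $P_k=0$, with $\alpha=1-\frac1{2k}$. By \eqref{hnorm} we have $\|Z\|_1\leq k^C$. Define
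\[
r=\lceil k^{3/5}\rceil,\qquad\qquad q(x)=\frac{T_r(x/\alpha)}{T_r(1/\alpha)}.
\]
Then $q(1)=1$ and $|q|\leq1$ on $[-1,1]$. Because $\alpha^{-2}-1\geq1/k$, inequality \eqref{tgrow} implies
\[
|q(x)|\leq2\left(1+k^{-1/2}\right)^{-r},\qquad\qquad x\in[0,\alpha].
\]
By Markov's inequality, $|1-q(x)|\leq r^2k^{-3}$ for $x\in[1-k^{-3},1]$. Both of these bounds tend to zero. Together with \eqref{tnorm}, this gives
\begin{equation}\label{first}
\|q(Z)\|\leq1,\qquad\|q(Z)-P_k\|\to0,\qquad\|q(Z)\|_1\leq\exp\left(Ck^{3/5}\log k\right).
\end{equation}

\smallskip
\noindent\textit{The second factor.} Let $x_j=(y_j-\beta)/(1-\beta)$. Then $\tau(x_j)=0$, and $\|x_j\|\leq1$ because $\beta\leq1/2$. Define
\[
R=\frac1k\sum_{j=1}^kx_j,\qquad\qquad D=\lceil k^{2/3}\rceil,\qquad\qquad Q=h_D(R^2).
\]
Where $P_k=1$ we have $R\geq1-2\delta$, and hence $R^2\geq1-4\delta$. Also $\|R\|_1\leq2\|y\|_1+1$. Thus \eqref{hbound} and \eqref{hnorm} give
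\begin{equation}\label{second}
0\leq Q\leq1,\qquad\|P_k(1-Q)\|\leq(16\delta)^D\to0,\qquad\|Q\|_1\leq\exp(CD).
\end{equation}

To estimate $\|Q\|_2$, expand
\[
\tau(R^{2D})=k^{-2D}\sum_{j_1,\ldots,j_{2D}}\tau(x_{j_1}\cdots x_{j_{2D}}).
\]
The trace on $G^k$ is the product of the traces on the factors, so a term vanishes if some index occurs in it exactly once. Every other term has absolute value at most $1$ and involves at most $D$ distinct indices. The number of such terms is at most $\binom kDD^{2D}\leq(ekD)^D$. Using \eqref{hbound} again, we find
\begin{equation}\label{small}
\|Q\|_2^2\leq\tau(Q)\leq4^D\tau(R^{2D})\leq\left(\frac{4eD}{k}\right)^D\leq k^{-D/4}.
\end{equation}

\smallskip
Now put $F_k=q(Z)Q$. This is a self-adjoint element of $\bbC[G^k]$, and
\[
\|F_k-P_k\|\leq\|q(Z)-P_k\|+\|P_k(Q-1)\|\to0.
\]
The bound on $\|F_k\|_1$ follows from \eqref{first} and \eqref{second}. Finally, $\|F_k\|_2\leq\|q(Z)\|\|Q\|_2\leq k^{-D/8}$ by \eqref{small}.
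\end{proof}

\noindent\textit{Remark.} The logarithm in the second estimate is what matters. It implies
\begin{equation}\label{super}
\lim_{k\to\infty}\|F_k\|_1^{m}\,\|F_k\|_2=0\qquad\text{for every fixed }m.
\end{equation}
We can therefore afford to lose a power of $\|F_k\|_1$ when we remove signs.

\section{From weighted matrices to generating sets}\label{weights}

The goal of this section is to replace a matrix with nonnegative coefficients by the adjacency operator of a Cayley graph, with an error that is controlled by flatness.

\begin{proposition}\label{unweight}
Let $H$ be a finitely generated group with an element of infinite order. Let $X\in M_n(\bbR[H])$ be a nonzero self-adjoint matrix with nonnegative coefficients, and put
\[
\kappa=\sqrt{\|X\|_1\|X\|_\infty}.
\]
Then there are a finite symmetric generating set $S$ of $H*\bbZ$ with $1\notin S$ and a number $c>0$ such that $X\approx_{14\kappa}cA_S$.
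\end{proposition}

We will first round $X$ to a larger matrix whose coefficients are $0$ or $1$, and then turn this matrix into a single element of a group algebra. The second step rests on the following lemma. Its proof separates cancelling from noncancelling products of reduced words, in the manner of Haagerup \cite{Haagerup} and Buchholz \cite{Buchholz}.

\begin{lemma}\label{free}
Let $\bbF_n$ be the free group on $u_1,\ldots,u_n$. Let $Y\in M_n(\bbC[H])$ be self-adjoint with $Y_{ij}(1)=0$ for all $i,j$, and define
\[
\widehat Y=\sum_{i,j=1}^nu_iY_{ij}u_j^{-1}\in\bbC[H*\bbF_n].
\]
Then $Y\approx_{6\|Y\|_2}\widehat Y$.
\end{lemma}

\begin{proof}
Write the elements of $\Lambda=H*\bbF_n$ as reduced words in the letters $u_j^{\pm1}$ and the elements of $H\setminus\{1\}$. Let $\mcw$ be the set of words that do not begin with a letter from $H\setminus\{1\}$, including the empty word. Each element of $\Lambda$ is uniquely a product $hv$ with $h\in H$ and $v\in\mcw$, so $Y$ acts on
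\[
\mck=\bbC^n\otimes\ell^2(\Lambda)=\bbC^n\otimes\ell^2(H)\otimes\ell^2(\mcw)
\]
through the first two factors. Let $e_0$ be the projection of $\ell^2(\Lambda)$ onto $\ell^2(\mcw)$ and let $e=I\otimes e_0$. Define $U:\ell^2(\Lambda)\to\mck$ by $U\xi=(u_j^{-1}\xi)_{j=1}^n$, so that $\widehat Y=U^*YU$. We claim that
\begin{gather}
eYe=0,\qquad\qquad(1-e)UU^*(1-e)=1-e,\label{ident}\\
\|Ye\|\leq\|Y\|_2,\qquad\qquad\|YeU\|\leq2\|Y\|_2.\label{cross}
\end{gather}

The first identity in \eqref{ident} is the assumption $Y_{ij}(1)=0$. The second holds because the words $u_jx$ with $1\leq j\leq n$ and $x\notin\mcw$ are reduced and pairwise distinct.

To prove \eqref{cross}, regard the $j^{th}$ column of $Y$ as a vector $\gamma_j\in\bbC^n\otimes\ell^2(H)$, so that $\sum_j\|\gamma_j\|^2=\|Y\|_2^2$. If $\zeta=(\zeta_j)_j$ with $\zeta_j\in\ell^2(\mcw)$, then
\[
Y\zeta=\sum_j\gamma_j\otimes\zeta_j,
\]
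and the first bound follows from the Cauchy--Schwarz inequality. For the second, let $\pi_j$ be the projection of $\ell^2(\Lambda)$ onto the span of the words that begin with the letter $u_j$. If a word $x$ does not begin with $u_j$, then $u_j^{-1}x$ begins with $u_j^{-1}$ and belongs to $\mcw$. Hence the $j^{th}$ component of $eU\xi$ is $\zeta_j'+\zeta_j''$, where
\[
\zeta_j'=e_0u_j^{-1}\pi_j\xi,\qquad\qquad\zeta_j''=u_j^{-1}(1-\pi_j)\xi.
\]
We have $\sum_j\|\zeta_j'\|^2\leq\|\xi\|^2$, so $\|Y\zeta'\|\leq\|Y\|_2\|\xi\|$ by the first bound. The vectors $\zeta_j''$ are pairwise orthogonal and have norm at most $\|\xi\|$, so
\[
\|Y\zeta''\|^2=\sum_j\|\gamma_j\|^2\|\zeta_j''\|^2\leq\|Y\|_2^2\|\xi\|^2.
\]
This proves \eqref{cross}.

For $0\leq t\leq1$, consider the row operator
\[
W_t=\left(\sqrt t\,U,\ \sqrt{1-t}\,I\right):\ell^2(\Lambda)\oplus\mck\to\mck
\]
and put $Y_t=W_t^*YW_t$. This is a norm continuous path in $M_{n+1}(\bbC[\Lambda])$ from $Y_0=0\oplus Y$ to $Y_1=\widehat Y\oplus0$. Let $V_t=(1-e)W_t$. By \eqref{ident} we have $V_tV_t^*=1-e$, so $V_t$ is a partial isometry and
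\[
\Sigma(V_t^*YV_t)=\Sigma\big((1-e)Y(1-e)\big).
\]
By \eqref{cross} we have $\|YeW_t\|\leq2\|Y\|_2$. Since $eYe=0$, it follows that
\begin{align*}
\|Y_t-V_t^*YV_t\|&=\|V_t^*YeW_t+W_t^*eYV_t\|\leq4\|Y\|_2,\\
\|Y-(1-e)Y(1-e)\|&=\|Ye+eY\|\leq2\|Y\|_2.
\end{align*}
Therefore $d_H(\Sigma(Y_t),\Sigma(Y))\leq6\|Y\|_2$ for every $t$. In particular, if $E<0$ is farther than $6\|Y\|_2$ from $\Sigma(Y)$, then $E$ stays outside the spectrum along the whole path, and $N_Y(E)=N_{\widehat Y}(E)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unweight}:]
Let $X'$ be obtained from $X$ by replacing all the coefficients $X_{ij}(1)$ with zero. The difference $X-X'$ is a scalar matrix whose Hilbert--Schmidt norm is at most $\|X\|_2\leq\kappa$. Hence
\begin{equation}\label{dropid}
X\approx_\kappa X'.
\end{equation}

Let $w=\|X\|_\infty$ and let $m$ be a large integer. We define a random self-adjoint matrix $Y\in M_{nm}(\bbZ[H])$, with rows and columns indexed by $\{1,\ldots,n\}\times\{1,\ldots,m\}$. Its coefficient $Y_{(i,a),(j,b)}(h)$ equals $1$ with probability $X'_{ij}(h)/w$ and equals $0$ otherwise. These variables are independent except for the identifications
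\[
Y_{(j,b),(i,a)}(h^{-1})=Y_{(i,a),(j,b)}(h),
\]
which are consistent because $X'$ is real and self-adjoint. If $J_m$ denotes the $m\times m$ matrix of ones, then
\[
\bbE Y=w^{-1}X'\otimes J_m,\qquad\qquad\bbE\|Y\|_2^2\leq\frac{m^2\|X\|_1}{w}=\frac{m^2\kappa^2}{w^2}.
\]

For fixed $(i,j,h)$, the corresponding coefficients of $Y-\bbE Y$ form an $m\times m$ matrix $B$ with centered entries in $[-1,1]$. These entries are independent, or independent up to symmetry if $i=j$ and $h^2=1$. In the sum
\[
\operatorname{tr}\big((B^TB)^2\big)=\sum_{a,a',b,b'}B_{ab}B_{ab'}B_{a'b'}B_{a'b},
\]
every term with four distinct indices has mean zero. Thus $\bbE\|B\|^4\leq6m^3$. The number of triples $(i,j,h)$ with $X'_{ij}(h)\neq0$ does not depend on $m$, so $\bbE\|Y-\bbE Y\|\leq C_Xm^{3/4}$ for some constant $C_X$. Each of the two inequalities
\begin{equation}\label{goody}
\|Y\|_2\leq\frac{2m\kappa}{w},\qquad\qquad\|Y-\bbE Y\|\leq4C_Xm^{3/4}
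\end{equation}
therefore fails with probability at most $1/4$. Fix a matrix $Y$ that satisfies both, and put $c=w/m$.

The matrix $c\,\bbE Y=X'\otimes(J_m/m)$ is conjugate to $X'\oplus0$ by a unitary scalar matrix. By \eqref{goody} and Lemma \ref{free},
\begin{equation}\label{chain}
X'\approx_{4wC_Xm^{-1/4}}cY\qquad\text{and}\qquad cY\approx_{12\kappa}c\widehat Y.
\end{equation}
Let $N=nm$. The words $u_\sigma hu_\rho^{-1}$ with $1\leq\sigma,\rho\leq N$ and $h\in H\setminus\{1\}$ are reduced and pairwise distinct. Since the coefficients of $Y$ are $0$ or $1$, we conclude that $\widehat Y=A_{S_0}$ for a finite symmetric set $S_0\subset(H*\bbF_N)\setminus\{1\}$.

It remains to pass to $H*\bbZ$. Let $u$ generate the free factor $\bbZ$ and let $h_0\in H$ have infinite order. The subgroups $u^jHu^{-j}$, $j\in\bbZ$, generate their free product. Hence $H$ and the elements $u_j=u^jh_0u^{-j}$, $1\leq j\leq N$, generate a copy of $H*\bbF_N$, and we may regard $S_0$ as a subset of $H*\bbZ$. Let $S_1$ be a finite symmetric generating set of $H*\bbZ$ that does not contain $1$ and is chosen independently of $m$. The set $S=S_0\cup S_1$ generates $H*\bbZ$ and
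\[
\|cA_S-c\widehat Y\|\leq\frac{w|S_1|}{m}.
\]
Take $m$ so large that $4wC_Xm^{-1/4}+w|S_1|/m\leq\kappa$. Combining the last estimate with \eqref{dropid} and \eqref{chain} gives $X\approx_{14\kappa}cA_S$.
\end{proof}

\section{Computation of the Spectrum and the Spectral Measure}\label{comp}

The element $F_k$ has complex coefficients, so Proposition \ref{unweight} does not apply to it. We will realize $-F_k$ as a direct summand of a matrix with nonnegative coefficients. Such a matrix must also have a summand that dominates $F_k$ coefficient by coefficient, and the spectrum of that summand could fill our gaps. The next lemma confines this unwanted spectrum, up to a small error, to the positive half-line.

Let $\overline F$ denote the element obtained from $F$ by conjugating each coefficient. Complex conjugation on $\ell^2(H)$ shows that a self-adjoint $F$ has the same spectrum and spectral measure as $\overline F$.

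\begin{lemma}\label{sign}
Let $F\in\bbC[H]$ be self-adjoint and let $\eta>0$. Define
\[
f=\sum_h|F(h)|\,h,\qquad\qquad b=2f+\eta^{-1}f^2.
\]
Then $b$ is self-adjoint, $\spm(b)\subset[-\eta,\|b\|_1]$, and
\begin{equation}\label{bnorm}
\|b\|_1=2\|F\|_1+\eta^{-1}\|F\|_1^2,\qquad\|b\|_\infty\leq2\|F\|_2+\eta^{-1}\|F\|_2^2.
\end{equation}
For each $\lambda\in[-1,0]$, there is a self-adjoint $X^\lambda\in M_3(\bbR[H])$ with nonnegative coefficients that is conjugate to $b\oplus\lambda F\oplus\lambda\overline F$ by a unitary scalar matrix and satisfies
\[
\|X^\lambda\|_1\leq6\|b\|_1,\qquad\qquad\|X^\lambda\|_\infty\leq\|b\|_\infty.
\]
\end{lemma}

\begin{proof}
The element $f$ is self-adjoint and $b+\eta=\eta^{-1}(f+\eta)^2$ is a positive operator, which gives the assertion about $\spm(b)$. The formulas \eqref{bnorm} follow from Section \ref{conv} and the fact that $f$ has nonnegative coefficients. Now let $\omega=e^{2\pi\sqrt{-1}/3}$ and define
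\[
X^\lambda_{ij}=\tfrac13\left(b+\lambda\omega^{i-j}F+\lambda\omega^{j-i}\overline F\right),\qquad\qquad i,j\in\{0,1,2\}.
\]
The discrete Fourier transform diagonalizes this circulant matrix, with diagonal entries $b$, $\lambda F$ and $\lambda\overline F$. Its coefficients are
\[
X^\lambda_{ij}(h)=\tfrac13\left(b(h)+2\lambda\operatorname{Re}\big(\omega^{i-j}F(h)\big)\right).
\]
Since $b(h)\geq2|F(h)|$, they lie between $0$ and $\frac23b(h)$. The norm estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}:]
Let $H=G\wr\bbZ$. This group is finitely generated, it contains $G^k$ for every $k$, and it has an element $h_0$ of infinite order. Fix $0<\eta<\min(\eps,1)/12$. Choose distinct points $\lambda_1,\ldots,\lambda_\ell\in K$ so that every point of $K$ is within $\eta$ of one of them. If $K$ is finite, we take all of its points.

Let $F=F_k$ be given by Proposition \ref{flatprop}, and let $b$ be the element associated with $F$ and $\eta$ in Lemma \ref{sign}. By \eqref{super} and \eqref{bnorm}, the product $\|b\|_1\|b\|_\infty$ tends to zero as $k\to\infty$. We may therefore fix $k$ so that
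\begin{equation}\label{choosek}
\|F-P_k\|\leq\eta,\qquad\qquad14\sqrt{(6\ell+1)\|b\|_1\|b\|_\infty}\leq\eta.
\end{equation}
Since $P_k$ is different from $0$ and $1$, the spectrum of $F$ is contained in $[-\eta,\eta]\cup[1-\eta,1+\eta]$ and meets both intervals.

Put $L=\|b\|_1$, and note that $L\geq2\|F\|\geq1$. To fill the interval $[0,L]$, we use the Fej\'er kernel
\[
\varphi=L\left(\frac1{2s+1}\sum_{j=-s}^sh_0^j\right)^2,\qquad\qquad s\in\bbN.
\]
It has nonnegative coefficients, $\spm(\varphi)=[0,L]$, $\|\varphi\|_1=L$, and $\|\varphi\|_\infty=L/(2s+1)$. Take $s$ so large that $\|\varphi\|_\infty\leq\|b\|_\infty$, and define
\[
X=X^{\lambda_1}\oplus\cdots\oplus X^{\lambda_\ell}\oplus\varphi\in M_{3\ell+1}(\bbR[H]).
\]
By Lemma \ref{sign},
\[
\spm(X)=[0,L]\cup\spm(b)\cup\bigcup_{j=1}^\ell\lambda_j\spm(F).
\]
Thus $\spm(X)$ lies within $\eta$ of $K\cup[0,L]$, and the Hausdorff distance between these sets is at most $2\eta$.

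The matrix $X$ has nonnegative coefficients, $\|X\|_1\leq(6\ell+1)\|b\|_1$, and $\|X\|_\infty\leq\|b\|_\infty$. Proposition \ref{unweight} and \eqref{choosek} now provide a generating set $S$ of $\Gamma=H*\bbZ$ and a number $c>0$ such that
\begin{equation}\label{final}
X\approx_\eta cM,
\end{equation}
where we have absorbed the factor $|S|$ into $c$. Consequently,
\[
d_H\big(\spm(cM)\cup\{0\},\ K\cup[0,L]\big)\leq3\eta.
\]
The point $6\eta$ belongs to $[0,L]$, so $\spm(cM)$ meets $[3\eta,9\eta]$. Removing the added point $0$ therefore increases the distance by at most $9\eta$, and we obtain $d_H(\spm(cM),K\cup[0,L])\leq12\eta<\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}:]
We keep the notation of the preceding proof and fix $\lambda\in K$. The numbers $\lambda\pm\eps$ are negative and at distance at least $\eps$ from $K\cup[0,L]$. Their distance from $\Sigma(X)$ is then at least $\eps-\eta>\eta$. By \eqref{final}, they do not belong to $\spm(cM)$, and
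\[
\nu\left(\left[\frac{\lambda-\eps}{c},\frac{\lambda+\eps}{c}\right]\right)=N_X(\lambda+\eps)-N_X(\lambda-\eps).
\]
The only summands of $X$ with spectrum in $[\lambda-\eps,\lambda+\eps]$ are $\lambda F$ and $\lambda\overline F$. Each contributes the trace of $\chi_{[1-\eta,1+\eta]}(F)$. The point $1/2$ is not in the spectrum of any element on the segment from $F$ to $P_k$, so this trace equals $\tau(P_k)=\tau(p)^k$.
\end{proof}

\section{The Relation with the Kadison--Kaplansky Conjecture}\label{kk}

The Kadison--Kaplansky conjecture makes a claim about all self-adjoint elements of $C_r^*(G)$, namely that their spectra are connected. Theorem \ref{t2} shows that simple random walks are enough to test it.

\begin{corollary}\label{test}
Let $G$ be a finitely generated group. If $C_r^*(G)$ contains a projection other than $0$ and $1$, then for every $n$ the group $(G\wr\bbZ)*\bbZ$ has a Cayley graph whose spectrum has at least $n$ gaps.
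\end{corollary}

\begin{proof}
Since $\tau$ is faithful, such a projection $p$ satisfies $0<\tau(p)<1$. After replacing $p$ by $1-p$ if necessary, we may apply Theorem \ref{t2} with $K=\{-j/n:1\leq j\leq n\}$ and $\eps=1/(3n)$. The set $c\cdot\spm(M)$ has a point within $\eps$ of $-j/n$ for each $0\leq j\leq n$, and it omits the $n$ midpoints between consecutive numbers of this form.
\end{proof}

To obtain a torsion-free example, we use the main result of \cite{OAI}:
\begin{quote}
\emph{There is a finitely generated torsion-free group $G$ such that $C_r^*(G)$ contains a projection other than $0$ and $1$.}
\end{quote}

\begin{proof}[Proof of Theorem \ref{t1}:]
Let $G$ be this group. The wreath product $G\wr\bbZ$ is an extension of the torsion-free group $\bigoplus_\bbZ G$ by $\bbZ$, so it is torsion-free. A free product of torsion-free groups is torsion-free. Hence $\Gamma=(G\wr\bbZ)*\bbZ$ is a finitely generated torsion-free group, and Corollary \ref{test} applies to it.
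\end{proof}

\subsection*{Example.} Theorem \ref{t3} also gives information about groups with torsion. If a group satisfies the Baum--Connes conjecture, then the traces of projections in its reduced $C^*$-algebra are rational \cite{Luck}. The spectral distribution function $\nu((-\infty,E])$ of any of its Cayley graphs therefore takes a rational value on each gap. On the other hand, Yu \cite[Theorem 1.1]{Yu} proved that every $t\in(0,1)$ is the trace of a projection in $C_r^*(G)$ for some finitely generated group $G$. Take a transcendental $t<1/2$, and apply Theorem \ref{t3} with $K=\{-1\}$ and $\eps=1/3$. We obtain a Cayley graph whose spectral distribution function takes the transcendental value $2t^k$ on a gap.

\section{Concluding Remarks and Open Problems}\label{end}

\subsection{The Number of Gaps}

The generating sets in Theorem \ref{t1} depend on $n$, and their size is not controlled by our proof. Every band that we construct inherits a small uncertainty from the approximation of $P_k$ by $F_k$, so the method gives no information below the scale $\eps$. In particular, it does not decide whether the phenomenon found in \cite{GS} can occur without torsion.

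\begin{question}
Is there a Cayley graph of a torsion-free group whose spectrum has infinitely many gaps?
\end{question}

\subsection{The Top of the Spectrum}

The interval $[0,L]$ in Theorem \ref{t2} hides the spectrum of the majorant $b$ from Lemma \ref{sign}. The number $L$ may be very large, so the gaps we find occupy only a small portion of the spectrum, and they lie on the negative half-line. An isolated narrow band at the top of the spectrum would require an approximate projection that already has nonnegative coefficients. The average over a finite subgroup is such an element, and we do not know of a torsion-free substitute.

\begin{question}
Is there, for every $\eps>0$, a finitely supported symmetric function $x\geq0$ on a torsion-free group with $\|x\|=1$ and $\|x^2-x\|<\eps$, whose spectrum is disconnected?
\end{question}

Taking $K$ to be a Cantor set in Theorem \ref{t2} shows that the negative part of a spectrum can resemble a Cantor set as closely as we like. Whether the whole spectrum of a Cayley graph can be a Cantor set \cite[Problem 3]{GSam} remains open, with or without torsion.

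\end{document}
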